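\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mthm*}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\sA}{\mathcal{A}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\mA}{\mathbb{A}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mF}{\mathbb{F}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\hz}{\hat{\zeta}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Nm}{Nm}
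\numberwithin{equation}{section}

\title{On birational isotriviality and fibers over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A complex fibration with mutually birational fibers is birationally isotrivial. We show that this cannot be tested over any number field: for every $d$ there is a fibration over $\mP^1_\mQ$ whose fibers over all points of degree at most $d$ are smooth and rational over $\mC$, while the very general fiber is not even stably rational. We also construct a fibration whose fiber over an integer $b$ is rational over $\mC$ if and only if $3$ divides $b$.
\end{abstract}
\maketitle

\section{Introduction}

A fibration $f\colon X\to B$ of complex projective varieties is birationally isotrivial if, after a generically finite base change, it is birational to a product over the base. A basic problem is to recognize this property from the individual fibers. Bogomolov, B\"ohning and Graf von Bothmer proved that it holds as soon as the general fibers are birational to one another, see \cite[Theorem 1.1]{BBG}. Rizzi and Zucconi \cite{RZ} relate it to Kodaira-Spencer classes supported on a divisor, and obtain an infinitesimal criterion for fibers of general type.

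Assume that $B$ is a curve. If the fibers are of general type, infinitely many mutually birational fibers already force birational isotriviality, because canonical models have moduli. This fails for rationally connected fibers. Hassett, Pirutka and Tschinkel \cite{HPT} found smooth families with a dense set of rational fibers and with very general fiber not stably rational.

Their rational fibers come from Noether-Lefschetz loci, and such loci are arithmetically small. For a family over $\mP^1_\mQ$, Hilbert's irreducibility theorem provides infinitely many rational points at which the fiber acquires no new algebraic classes. This goes back to Terasoma, Serre and Andr\'e \cite{Te,Se,An}; see also \cite{MP}. Hence one may expect that some fiber over a rational point is also generic from the birational point of view. In several classical families, members which are not stably rational have indeed been found over $\overline{\mQ}$ or over $\mQ$, see \cite{CTP,To}. In general, \cite[Question 4.2]{BBG} asks whether birational isotriviality is detected by the fibers over all algebraic points.

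The main result of this paper shows that there is no Hilbert irreducibility theorem for birational types. The fibers over a number field, or over all points of bounded degree, do not detect birational isotriviality. In fact, the rationality of a fiber over $\mC$ can be governed by a congruence on the parameter.

We need one definition. Let $G\in\mZ[t]$ be a polynomial not divisible by $3$. We say that $b\in\mC$ is \emph{obstructed} if $G(b)$ is not nilpotent in the ring $\mZ[b]/3\mZ[b]$. Every transcendental number is obstructed, and an integer $b$ is obstructed exactly when $3\nmid G(b)$. Recall also that a variety which is not retract rational is not stably rational.

\begin{mthm*}
Let $d\geq1$ and let $G\in\mZ[t]$ be not divisible by $3$. There exist a smooth projective variety $X$, a fibration $f\colon X\to\mP^1$ and a dense open subset $B^0\subset\mA^1$ over which $f$ is smooth, all defined over $\mQ$, with the following properties for $b\in B^0(\mC)$.
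\begin{enumerate}
\item If $[\mQ(b):\mQ]\leq d$ and $b$ is not obstructed, then the complex variety $X_b$ is rational.
\item If $b$ is obstructed, then $X_b$ is not retract rational.
\end{enumerate}
\end{mthm*}
This is Theorem \ref{main}. It decides the rationality of every fiber over a point of $B^0$ of degree at most $d$.

For a suitable $G$, and after a base change, \emph{all} the fibers over points of degree at most $d$ are smooth and rational, and no fiber over a transcendental point is stably rational: see Theorem \ref{bounded}. For $G=t$ we get a fibration whose fiber over an integer $b$ is rational if and only if $3\mid b$: see Theorem \ref{congruence}. As a consequence, a locus of rational fibers need not be contained in the Noether-Lefschetz locus of any auxiliary family defined over $\mQ$, see Corollary \ref{cycles}.

We do not settle the question of \cite{BBG} over $\overline{\mQ}$ itself. Our fibrations depend on $d$, and they have irrational fibers over algebraic points of larger degree.

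The proof has two parts. The first, which contains the main idea, produces a system of quadrics over $\mC(\xi_1,\xi_2)$, depending on $b$, whose solvability detects linear relations with integer coefficients among given polynomials in $b$. Integers have been modeled in function fields by endomorphisms of elliptic curves since the work of Denef \cite{De}, and in two complex variables, with the help of Tsen's theorem, by Kim and Roush \cite{KR} and Eisentr\"ager \cite{Ei}. Here we have to compare an endomorphism with a complex \emph{constant}. We do this with the Weierstrass zeta function: a combination $\sum\beta_i\zeta(m_iu)$, with $m_i$ nonzero integers, is elliptic exactly when $\sum m_i\beta_i=0$. The functional equations of this combination, together with Tsen's theorem, give a zero of our quadrics. For obstructed $b$, a parity argument shows that the same quadrics have no zero in characteristic $3$.

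The second part turns the quadrics into a variety which is rational in the first case and not retract rational in the second. For the irrationality we use the specialization method of Voisin \cite{Vo} and Colliot-Th\'el\`ene and Pirutka \cite{CTP}, in terms of $R$-equivalence. Reduction to positive characteristic was used for this purpose by Koll\'ar \cite{K1} and Totaro \cite{To}. The idea of placing the obstruction on the intersection of two components of the special fiber comes from \cite{NS,NO}; see also \cite{LS}.

Section \ref{sez2} fixes the notation and contains three preliminary lemmas. The quadrics are constructed in Section \ref{sez3}. In Section \ref{sez4} we define the varieties and prove the rationality statement. Section \ref{sez5} treats the opposite direction and ends with the Main Theorem. The applications are in Section \ref{sez6}.

\section{Notation and Setting}\label{sez2}

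A \emph{fibration over $\mQ$} is a surjective morphism $f\colon X\to\mP^1_\mQ$ with geometrically connected fibers, where $X$ is smooth and projective. For $b\in\mP^1(\mC)$ the fiber $X_b$ is regarded as a complex variety, and its rationality is always understood over $\mC$. A system of quadratic forms is \emph{isotropic} over a field if the forms have a nontrivial common zero in that field, and \emph{anisotropic} otherwise.

\subsection{Obstructed parameters}
Until the end of Section \ref{sez5} we fix $d$ and $G$ as in the Main Theorem.

\begin{defn}
A number $b\in\mC$ is \emph{obstructed} if $G(b)$ is not nilpotent in $\mZ[b]/3\mZ[b]$. In particular $b$ is not obstructed when this ring is zero.
\end{defn}

Put $N:=d\deg G+d+1$ and define $\beta_0,\dots,\beta_N\in\mZ[t]$ by
\begin{equation}\label{beta}
\beta_i:=t^{i-1}\quad(1\leq i\leq N),\qquad \sum_{i=0}^N\beta_i=G^d.
\end{equation}

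\begin{lem}\label{relation}
If $[\mQ(b):\mQ]\leq d$ and $b$ is not obstructed, there are integers $m_0,\dots,m_N$, all congruent to $1$ modulo $3$, such that $\sum m_i\beta_i(b)=0$.
\end{lem}
\begin{proof}
Let $\Phi\in\mZ[t]$ be the primitive minimal polynomial of $b$. By Gauss's lemma $\mZ[b]/3\mZ[b]=\mF_3[t]/(\Phi)$. This algebra has dimension at most $d$, so $G^d$ vanishes in it. Hence there is $\Psi\in\mZ[t]$, of degree at most $d\deg G$, such that
$$
\Phi\Psi=G^d+3\sum_{i=1}^Ne_it^{i-1},\qquad e_i\in\mZ.
$$
Take $m_0=1$ and $m_i=1+3e_i$ for $i\geq1$. Then $\sum m_i\beta_i=\Phi\Psi$, which vanishes at $b$.
\end{proof}

\begin{lem}\label{dvr}
Let $b$ be obstructed and let $k$ be a finite extension of $\mQ(b)$. There is a discrete valuation ring $\sO$, with fraction field $k$ and residue characteristic $3$, such that $b\in\sO$ and $G(b)\in\sO^*$.
\end{lem}
\begin{proof}
Some prime $\mathfrak p\subset\mZ[b]$, minimal among those containing $3$, does not contain $G(b)$. It has height one. By the Krull-Akizuki theorem the integral closure of $\mZ[b]_{\mathfrak p}$ in $k$ is a Dedekind domain. We take its localization at a maximal ideal.
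\end{proof}

\subsection{Retract rationality and $R$-equivalence}
A geometrically integral variety $Z$ over a field $k$ of characteristic zero is \emph{retract rational} if the identity of some dense open subset $W\subset Z$ factors through an open subset of an affine space. This is a birational property, and it holds for stably rational varieties.

\begin{rmk}\label{retract}
We use two standard facts, cf.\ \cite[Section 1]{CTP}. First, for every field $k'\supset k$, any two points of $W(k')$ are the values at $0$ and $1$ of a rational map $\mP^1_{k'}\dashrightarrow W_{k'}$. Indeed, we can join their images in the affine space by a line. Second, if $k\subset\mC$ and $Z_\mC$ is retract rational, then $Z$ becomes retract rational over a finite extension of $k$. To see this, spread out the factorization over a finitely generated $k$-algebra and specialize at a general closed point.
\end{rmk}

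For a proper scheme $Y$ over a field $K$, \emph{$R$-equivalence} is the equivalence relation on $Y(K)$ generated by the pairs of points which lie in $\gamma(\mP^1(K))$ for some $K$-morphism $\gamma\colon\mP^1_K\to Y$. The next lemma is known, cf.\ \cite{K2}. We recall the proof, to make clear that it needs no assumption on the singularities.

\begin{lem}\label{special}
Let $R$ be a complete discrete valuation ring with fraction field $k'$ and residue field $K$, and let $\sY$ be a projective $R$-scheme. If $\gamma\colon\mP^1_{k'}\to\sY_{k'}$ is a $k'$-morphism, the specializations of $\gamma(0)$ and $\gamma(1)$ are $R$-equivalent in $\sY_K$.
\end{lem}
\begin{proof}
By \cite[Theorem 9.2.7]{Li}, $\gamma$ extends to a morphism $S\to\sY$, where $S$ is obtained from $\mP^1_R$ by finitely many blow-ups at closed points. The points $0$ and $1$ extend to sections of $S$. So it is enough to show that all $K$-points of $S_K$ are $R$-equivalent. This holds for $\mP^1_R$, and it is preserved by a blow-up $S'\to S''$ at a closed point. Indeed, nonconstant morphisms $\mP^1_K\to S''_K$ lift to $S'_K$, and two distinct $K$-points with the same image lie on the exceptional curve, which in that case is $\mP^1_K$.
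\end{proof}

\section{Quadrics from the zeta function}\label{sez3}

Let $C$ be the affine curve
$$
C:\quad \eta^2=\xi^4+1
$$
over $\mZ_{(3)}$. It is smooth, and its fibers are geometrically integral of geometric genus one. On a power of $C$ we write $\xi_l,\eta_l$ for the coordinates of the $l$-th factor. This section is devoted to the following result.

\begin{thm}\label{quadrics}
There are integers $r\geq1$, $n\geq3$ and quadratic forms $q_1,\dots,q_r$ in $n$ variables, with coefficients in $\mZ[t,\xi_1,\xi_2]$, with the following properties.
\begin{enumerate}
\item If $b\in\mC$ has degree at most $d$ over $\mQ$ and is not obstructed, then for $t=b$ the system is isotropic over $\mC(\xi_1,\xi_2)$.
\item If $\kappa$ is a field of characteristic $3$, $b\in\kappa$ and $G(b)\neq0$, then for $t=b$ the system is anisotropic over $\kappa(C^2)$.
\end{enumerate}
\end{thm}

\subsection{An elliptic curve and its zeta function}
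Consider
$$
E:\quad y^2=x^3+(x+1)^2.
$$
The cubic has discriminant $-23$, so $E$ is an elliptic curve over $\mZ_{(3)}$. The line $y=x+1$ meets $E$ only at $T=(0,1)$, so $T$ has order $3$ on both fibers. The automorphisms $\sigma(P)=-P$ and $\tau(P)=P+T$ generate a group $S_3$ which acts faithfully on both fibers. The invariant function
$$
\xi(P):=x(P)+x(P+T)+x(P-T)=x+\frac{4(x+1)}{x^2}
$$
has degree $6$ on both fibers, hence on each of them it is the quotient map.

Let $A:=E\times E$, with coordinates $(P,Q)$, and let $\Gamma:=S_3\times S_3$ act on it. We put
$$
\iota:=(\sigma,\sigma),\qquad\tau_1:=(\tau,1),\qquad\xi_1:=\xi(P),\qquad\xi_2:=\xi(Q).
$$
Let $U\subset A$ be the complement of the finitely many closed subsets
\begin{equation}\label{polar}
\{jP+j'Q=T'\},\qquad T'\in\langle T\rangle,\quad |j|,|j'|\leq3,\quad |j|=1\text{ or }|j'|=1.
\end{equation}
It is a $\Gamma$-stable open subscheme. Denote by
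$$
s(P,Q):=\frac{y(P)-y(Q)}{x(P)-x(Q)}
$$
the slope of the chord. The following functions are regular on the $\mZ_{(3)}$-scheme $U$:
\begin{equation}\label{cj}
\begin{aligned}
c_1&:=s(P,Q)+s(P+Q,Q)+s(P+2Q,Q),\\
c_2&:=s(Q,P)+s(Q+P,P)+s(Q+2P,P),\\
c_3&:=3s(P,T)-1.
\end{aligned}
\end{equation}

Write $E(\mC)=\mC/\Lambda$, with $x=\wp-\frac13$ and $y=\frac12\wp'$, and let $\zeta$ be the Weierstrass zeta function. Let $\varpi\colon\mC\to\mC$ be the $\mR$-linear map such that $\zeta(u+\lambda)=\zeta(u)+\varpi(\lambda)$ for $\lambda\in\Lambda$. Then
$$
\hz:=\zeta-\varpi
$$
is an odd real analytic function on $E(\mC)\setminus\{0\}$.

\begin{lem}\label{cocycle}
On $U(\mC)$ we have
\begin{align*}
c_1&=\hz(P+3Q)-\hz(P)-3\hz(Q),\\
c_2&=\hz(Q+3P)-\hz(Q)-3\hz(P),\\
c_3&=3\hz(P+T)-3\hz(P).
\end{align*}
\end{lem}
\begin{proof}
The addition formula for $\zeta$, see \cite[Chapter XX]{WW}, reads
$$
\hz(P+Q)-\hz(P)-\hz(Q)=s(P,Q).
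$$
The first two identities follow by telescoping. Now let $P$ and $Q$ tend to $T$. Since $2T=-T$ and the tangent line at $T$ has slope $1$, we find $-3\hz(T)=1$. This gives the third identity.
\end{proof}

\subsection{A system of equations}
Let $R_0:=\mZ[\xi_1,\xi_2]_{(3)}$, and let $R_1$ be the local ring of $A$ at the generic point of its special fiber. These are discrete valuation rings with uniformizer $3$, and $R_1$ dominates $R_0$. The extensions of fraction fields and of residue fields are both Galois with group $\Gamma$. Hence $R_1$ is a finite \'etale Galois extension of $R_0$ with group $\Gamma$, and it is free of rank $36$.

For an $R_0$-algebra $K$ we write $L:=R_1\otimes_{R_0}K$. By Galois descent, the quotient
$$
\sA:=(A\times\Spec R_1)/\Gamma
$$
by the diagonal action is a projective $R_0$-scheme, and $\sA(K)$ is the set of $\Gamma$-equivariant morphisms $h\colon\Spec L\to A$. Those which factor through $U$ are the points of an open subscheme $\sU\subset\sA$. For $h\in\sU(K)$ the elements $c_j(h)\in L$ are defined.

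We call the $R_0$-algebra $K$ \emph{admissible} if both $K$ and $L$ are fields.

\begin{lem}\label{inU}
If $K$ is admissible, then $\sA(K)=\sU(K)$.
\end{lem}
\begin{proof}
Let $h=(h',h'')\in E(L)^2$ be equivariant, and assume that $jh'+j'h''=T'$ as in (\ref{polar}). By symmetry we may assume $|j|=1$. Composing with the automorphism $\tau_1$ of $\Spec L$ gives $j(h'+T)+j'h''=T'$. Hence $T=0$ in $E(L)$, which is false.
\end{proof}

For $z\in L$ we put $\Nm(z):=z\cdot\iota^*z$.

\begin{defn}\label{solution}
Let $K$ be admissible and let $b\in K$. A \emph{solution over $K$ with parameter $b$} consists of points $h_0,\dots,h_N\in\sA(K)$ and of a nonzero vector $(z_1,z_1',z_2,z_2',w)\in L^4\oplus K$ such that the elements
\begin{align*}
\phi_1&:=y(P)\Nm(z_1),&\phi_1'&:=y(P+3Q)\Nm(z_1'),\\
\phi_2&:=y(Q)\Nm(z_2),&\phi_2'&:=y(Q+3P)\Nm(z_2')
\end{align*}
of $L$ satisfy
\begin{align}
\phi_1'-\phi_1-3\phi_2&=w^2\sum_{i=0}^N\beta_i(b)\,c_1(h_i),\label{e1}\\
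\phi_2'-\phi_2-3\phi_1&=w^2\sum_{i=0}^N\beta_i(b)\,c_2(h_i),\label{e2}\\
3\tau_1^*\phi_1-3\phi_1&=w^2\sum_{i=0}^N\beta_i(b)\,c_3(h_i).\label{e3}
\end{align}
Here $y(P)$, $y(Q)$, $y(P+3Q)$ and $y(Q+3P)$ are regarded as elements of $R_1$.
\end{defn}

\begin{prop}\label{exists}
The field $K=\mC(\xi_1,\xi_2)$ is admissible. If $b\in\mC$ has degree at most $d$ and is not obstructed, there is a solution over $K$ with parameter $b$.
\end{prop}
\begin{proof}
Here $L=\mC(A)$. Take the integers $m_i$ of Lemma \ref{relation}, and let $h_i$ be the multiplication by $m_i$ on $A$. It is equivariant because $m_iT=T$. Consider
$$
\phi(u):=\sum_i\beta_i(b)\,\hz(m_iu).
$$
Since $\sum_i\beta_i(b)\varpi(m_iu)=\big(\sum_im_i\beta_i(b)\big)\varpi(u)=0$, the periodic function $\phi$ is meromorphic. So it is an odd rational function on $E_\mC$, and $\phi/y\in\mC(x)$. By Tsen's theorem every element of $\mC(x)$ is a norm from the quadratic extension $\mC(E)$. Thus
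$$
\phi=y\cdot z\cdot\sigma^*z\qquad\text{for some }z\in\mC(E).
$$
Take $w=1$ and
$$
z_1=z(P),\quad z_1'=z(P+3Q),\quad z_2=z(Q),\quad z_2'=z(Q+3P).
$$
Then $\phi_1=\phi(P)$, $\phi_1'=\phi(P+3Q)$, $\phi_2=\phi(Q)$ and $\phi_2'=\phi(Q+3P)$. Evaluate the identities of Lemma \ref{cocycle} at $(m_iP,m_iQ)$, multiply by $\beta_i(b)$ and sum over $i$. This gives (\ref{e1}) and (\ref{e2}). It also gives (\ref{e3}), because $m_iP+T=m_i(P+T)$.
\end{proof}

\begin{prop}\label{notexists}
Let $\kappa$ be an algebraically closed field of characteristic $3$. The field $K=\kappa(C^2)$ is admissible. If $b\in\kappa$ and $G(b)\neq0$, there is no solution over $K$ with parameter $b$.
\end{prop}
\begin{proof}
The map $\xi\colon E_\kappa\to\mP^1$ is an \'etale isogeny followed by a double cover. So it has four branch points, one of which is $\infty$. The polynomial $\xi^4+1$ has four distinct roots in $\kappa$, and at least one of them is not a branch point. Hence $\xi^4+1$ is not a square in $\kappa(E)$. Let $E'\to E_\kappa$ be the smooth connected double cover given by $\eta^2=\xi^4+1$. Then $L=\kappa(E'\times E')$ is a field. The action of $\Gamma$ is induced by the action of $S_3$ on $E'$ which fixes $\eta$.

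Assume that there is a solution. In characteristic $3$ we have $c_3=-1$. By (\ref{beta}), equation (\ref{e3}) becomes $0=-w^2G(b)^d$, so $w=0$. Then (\ref{e1}) becomes
\begin{equation}\label{parity}
y(P+3Q)\Nm(z_1')=y(P)\Nm(z_1).
\end{equation}

We have $(\eta/\xi^2)^2=1+\xi^{-4}$. So $E'\to E_\kappa$ is unramified over the origin, and the two points above the origin are distinguished by the value $\pm1$ of the $\sigma$-invariant function $\eta/\xi^2$. In particular each of them is fixed by $\sigma$. Let $o$ be one of them. The prime divisor $D:=\{o\}\times E'$ is stable under $\iota$, so every nonzero norm has even order along $D$. The function $y(P)$ has order $-3$ along $D$. The function $y(P+3Q)$ has order $0$, because it restricts to the nonzero rational function $y(3Q)$ on $D$. Therefore (\ref{parity}) forces $z_1=z_1'=0$.

In the same way, (\ref{e2}) and the divisor $E'\times\{o\}$ give $z_2=z_2'=0$. So the whole vector is zero, a contradiction.
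\end{proof}

\begin{proof}[Proof of Theorem \ref{quadrics}]
Fix a basis of $R_1$ over $R_0$. The coordinates of $c_j(h)$ in this basis are functorial in $h\in\sU(K)$, for arbitrary $R_0$-algebras $K$, so they are regular functions on $\sU$. Written in this basis, equations (\ref{e1})--(\ref{e3}) are homogeneous of degree two in the $145$ coordinates of $(z_1,z_1',z_2,z_2',w)$. With $t$ in place of $b$, they define a closed subscheme
$$
V^0\subset\mA^1\times\sU^{N+1}\times\mP^{144}
$$
over $R_0$. Let $V$ be its closure in $\mA^1\times\sA^{N+1}\times\mP^{144}$. If $K$ is admissible, then $V(K)=V^0(K)$ by Lemma \ref{inU}. Hence $V$ has a $K$-point with $t=b$ if and only if there is a solution over $K$ with parameter $b$.

The scheme $V$ is projective over $R_0[t]$. After a Veronese embedding of sufficiently large degree, it is cut out in some $\mP^{n-1}_{R_0[t]}$, $n\geq3$, by quadratic forms and linear forms. We replace the linear forms by their squares, and we clear the denominators, which are units of $R_0$. This gives $q_1,\dots,q_r$. Property (1) follows from Proposition \ref{exists}. Property (2) follows from Proposition \ref{notexists}, applied to an algebraic closure of $\kappa$.
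\end{proof}

\section{Isotropic quadrics imply rational fibers}\label{sez4}

Fix $q_1,\dots,q_r$ as in Theorem \ref{quadrics}. Put $\nu:=2+r+n$ and introduce further variables $\xi_3,\dots,\xi_\nu$, which we also denote by $a_1,\dots,a_r,u_1,\dots,u_n$. Let $\bx_1,\dots,\bx_r,\by_1,\dots,\by_r$ be vectors of $n$ variables each, with $\by_i=(y_{i1},\dots,y_{in})$, and let $\langle\ ,\ \rangle$ be the standard bilinear form. Define the quadratic forms
\begin{equation}\label{Fi}
F_i(\bx,\by,w):=\sum_{j=1}^ra_j\,q_i(\bx_j)+\sum_{l=1}^nu_l\,y_{il}^2+w^2,\qquad i=1,\dots,r.
\end{equation}
Their coefficients are in $\mZ[t,\xi_1,\dots,\xi_\nu]$. We also consider
$$
g:=\prod_{\pm}(\eta\pm\eta_1\pm\dots\pm\eta_\nu),
$$
where the product runs over all $2^\nu$ choices of signs. It is even in each $\eta_l$. Substituting $\eta_l^2=\xi_l^4+1$, we regard $g$ as an element of $\mZ[\xi_1,\dots,\xi_\nu,\eta]$.

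Let $\sZ$ be the affine scheme over $\mZ$, with coordinates $t,\xi_1,\dots,\xi_\nu,\eta,\theta,\bx,\by$, defined by
\begin{equation}\label{Z}
g=3\theta,\qquad\theta F_i(\bx,\by,1)+\langle\bx_i,\by_i\rangle+y_{i1}=0\quad(i=1,\dots,r).
\end{equation}
Let $Z\subset\sZ_\mQ$ be the open subset where $\theta\xi_1\cdots\xi_\nu\neq0$. For $b\in\mC$ we denote by $Z_b$ the fiber of $t\colon Z\to\mA^1_\mQ$ at $b$, regarded as a scheme over $\mQ(b)$.

\begin{lem}\label{integral}
The morphism $Z\to\mA^1_\mQ$ is flat. Its fibers are geometrically integral of dimension $M:=\nu+1+2rn-r$.
\end{lem}
\begin{proof}
Eliminate $\theta=g/3$ and forget $\by$. This maps $Z$ to the open subset $g\xi_1\cdots\xi_\nu\neq0$ of the affine space with coordinates $t,\xi,\eta,\bx$. Over this open subset, $Z$ is the fiber product of $r$ families of affine quadrics. The $i$-th family has variables $\by_i$, and its quadratic part $\theta\sum u_ly_{il}^2$ has rank $n\geq3$ at every point. So each family is flat with geometrically integral fibers of dimension $n-1$. Being flat with geometrically integral fibers is stable under products and compositions of morphisms of finite type, and the lemma follows.
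\end{proof}

\begin{thm}\label{rational}
Let $b\in\mC$. If the system $q_1,\dots,q_r$, for $t=b$, is isotropic over $\mC(\xi_1,\xi_2)$, then $Z_b$ is rational over $\mC$.
\end{thm}
\begin{proof}
We show that the generic fiber of the projection $(\xi,\eta)\colon Z_{b,\mC}\to\mA^{\nu+1}$ is rational over the field $\mC(\xi_1,\dots,\xi_\nu,\eta)$. This is enough, since that field is purely transcendental over $\mC$.

Let $\bv\neq0$ be a common zero of the $q_i$. Choose a hyperplane complementary to $\bv$, and write $\bx_j=\lambda_j\bv+\bx_j'$ with $\bx_j'$ in this hyperplane. Then
$$
q_i(\bx_j)=\lambda_j\,q_i(\bv,\bx_j')+q_i(\bx_j'),
$$
where $q_i(\ ,\ )$ is the polar form. So the last $r$ equations of (\ref{Z}) form an inhomogeneous linear system in $\lambda_1,\dots,\lambda_r$, with matrix
$$
\big(\theta a_j\,q_i(\bv,\bx_j')+\delta_{ij}\langle\bv,\by_i\rangle\big)_{i,j}.
$$
Its determinant is a nonzero polynomial in $(\bx',\by)$, since for $\bx'=0$ it equals $\prod_i\langle\bv,\by_i\rangle$. Where the determinant does not vanish, the projection to the affine space with coordinates $(\bx',\by)$ is an open immersion. The generic fiber is integral by Lemma \ref{integral}, hence it is rational.
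\end{proof}

\section{Obstructed parameters imply irrational fibers}\label{sez5}

Modulo $3$ the first equation of (\ref{Z}) becomes $g=0$. In a compactification, a rational curve of the special fiber can leave the locus $g=0$ only at $\theta=\infty$, where the other equations become $F_1=\dots=F_r=0$. We show that this cannot happen over the generic point of $g=0$.

\subsection{The generic point of the hypersurface}
In this subsection $\kappa$ is a field of characteristic $3$ and $K:=\kappa(C^\nu)$. Let $H\subset\mA^{\nu+1}_\kappa$ be the hypersurface $g=0$, and consider the point
$$
p:=(\xi_1,\dots,\xi_\nu,\ \eta_1+\dots+\eta_\nu)\in H(K).
$$

\begin{lem}\label{nocurves}
We have $\frac{\partial g}{\partial\eta}(p)\neq0$. Every rational map $\mP^1_K\dashrightarrow H_K$ which is defined at $0$ and sends $0$ to $p$ is constant.
\end{lem}
\begin{proof}
The extension $K/\kappa(\xi_1,\dots,\xi_\nu)$ is Galois with group $(\mZ/2)^\nu$, and the $\eta_l$ are linearly independent over the base field. So the $2^\nu$ conjugates of $\sum\eta_l$ are distinct. Hence this element generates the extension, and $g$ is its minimal polynomial, which is separable. This proves the first statement.

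It also shows that $H$ is integral and that $p$ defines a birational morphism $C^\nu_\kappa\to H$. This morphism is an isomorphism over a dense open subset $H^0\subset H$, and $p\in H^0(K)$. So a rational map as in the statement lifts to $C^\nu_K$. The lift is constant because $C$ has geometric genus one.
\end{proof}

The next proof is Springer's valuation argument, see \cite[Chapter VI]{La}, applied to a system of forms.

\begin{lem}\label{anisotropic}
Let $b\in\kappa$ with $G(b)\neq0$. For $t=b$, the system $F_1,\dots,F_r$ is anisotropic over $K$.
\end{lem}
\begin{proof}
Put $K_2:=\kappa(C^2)$. Since $\xi$ is a local parameter of $C$ at the point $(0,1)$, we have an embedding
$$
K\subset K_2((\xi_3))\cdots((\xi_\nu)).
$$
It gives a valuation $v$ of $K$, trivial on $K_2$ and with residue field $K_2$. The value group is $\mZ^{r+n}$, with basis formed by the $v(a_j)$ and the $v(u_l)$.

Let $(\bx,\by,w)$ be a nonzero vector over $K$, and let $v(\bx_j)$ be the smallest valuation of a coordinate of $\bx_j$. To the summands $a_jq_i(\bx_j)$, $u_ly_{il}^2$ and $w^2$ of (\ref{Fi}) we attach the weights
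$$
v(a_j)+2v(\bx_j),\qquad v(u_l)+2v(y_{il}),\qquad 2v(w).
$$
The coefficients of the $q_i$ lie in $K_2$, so the valuation of each summand is at least its weight. For fixed $i$, the finite weights are pairwise distinct modulo $2\mZ^{r+n}$.

Let $\mu$ be the smallest weight occurring in any of the $F_i$. We claim that some summand of weight $\mu$, in some $F_i$, has valuation exactly $\mu$. This is clear if $\mu$ is of the second or third type. If $\mu=v(a_j)+2v(\bx_j)$, divide $\bx_j$ by a coordinate of smallest valuation and reduce it to a nonzero vector over $K_2$. By Theorem \ref{quadrics}(2), some $q_i$ does not vanish on this vector, and the claim follows.

All the other summands of that $F_i$ have valuation larger than $\mu$. Hence $F_i(\bx,\by,w)\neq0$.
\end{proof}

\subsection{Two classes of $R$-equivalence}

\begin{thm}\label{irrational}
If $b\in\mC$ is obstructed, then $Z_b$ is not retract rational over $\mC$.
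\end{thm}
\begin{proof}
Assume the contrary. By Remark \ref{retract}, there are a finite extension $k$ of $\mQ(b)$ and a dense open subset $W\subset Z_{b,k}$ whose identity factors through an open subset of an affine space. After enlarging $k$ we can fix a point $\omega_2\in W(k)$.

Let $\sO\subset k$ be given by Lemma \ref{dvr}, and let $\kappa$ be its residue field. Let $R$ be the completion of the local ring of $C^\nu_\sO$ at the generic point of the special fiber. It is a discrete valuation ring which dominates $\sO$, with residue field $K=\kappa(C^\nu)$. We call $k'$ its fraction field. Let $\sZ_R$ be the base change of $\sZ$ by $\mZ[t]\to R$, $t\mapsto b$, and let $\sY$ be its closure in
$$
\mP^{\nu+1}_R\times\mP^1_R\times\mP^{2rn}_R.
$$
The three factors compactify the coordinates $(\xi,\eta)$, $\theta=\theta_1/\theta_0$ and $(\bx,\by)$, respectively. On the part of $\sY_K$ lying over $\mA^{\nu+1}$ we have
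\begin{equation}\label{reduced}
\theta_0\,g=0,\qquad\theta_1F_i(\bx,\by,w)+\theta_0\big(\langle\bx_i,\by_i\rangle+w\,y_{i1}\big)=0,
\end{equation}
where $w$ is the homogenizing variable of the last factor. Let $\Omega\subset\sY(K)$ be the set of points whose first projection is $p$.

\emph{The set $\Omega$ is a union of classes of $R$-equivalence.} Let $\gamma\colon\mP^1_K\to\sY_K$ send a $K$-point, say $0$, to $\Omega$. By (\ref{reduced}) and Lemma \ref{anisotropic}, we have $\theta_0\neq0$ at $\gamma(0)$. So $g\circ\gamma$ vanishes on a neighborhood of $0$, and the first projection of $\gamma$ maps this neighborhood to $H_K$. By Lemma \ref{nocurves} this projection is constant. Hence $\gamma(\mP^1(K))\subset\Omega$.

\emph{Some point of $W(k')$ specializes into $\Omega$.} Consider the point $\omega_0\in\sZ_R(K)$ given by
$$
(\xi,\eta)=p,\qquad\theta=0,\qquad\bx=\by=0.
$$
It belongs to $\Omega$. At $\omega_0$, the Jacobian matrix of the equations (\ref{Z}) with respect to $\eta,y_{11},\dots,y_{r1}$ is diagonal, with entries $\frac{\partial g}{\partial\eta}(p),1,\dots,1$. It is invertible by Lemma \ref{nocurves}. So the projection $\rho\colon\sZ_R\to\mA^M_R$ to the remaining coordinates is \'etale at $\omega_0$. By Hensel's lemma, every point of $R^M$ which reduces to $\rho(\omega_0)$ lifts to a point of $\sZ_R(R)$ which reduces to $\omega_0$.

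These points of $R^M$ are Zariski dense in $\mA^M_{k'}$. On the other hand, $Z_{b,k}\setminus W$ has dimension smaller than $M$ by Lemma \ref{integral}. So we can choose one of them outside the image of $Z_{b,k}\setminus W$ and outside the hypersurface $\theta\xi_1\cdots\xi_\nu=0$. Its lift gives a point $\omega_1\in W(k')$ which specializes to $\omega_0$.

\emph{Conclusion.} By Remark \ref{retract}, the points $\omega_1$ and $\omega_2$ are joined by a morphism $\mP^1_{k'}\to\sY_{k'}$. By Lemma \ref{special} their specializations are $R$-equivalent, so $\omega_2$ also specializes into $\Omega$. But $\omega_2$ is defined over $k$, so the first projection of its specialization is defined over $\kappa$. It cannot be $p$, whose coordinate $\xi_1$ is transcendental over $\kappa$. This is a contradiction.
\end{proof}

\subsection{Main Result}

\begin{thm}[Main Theorem]\label{main}
Let $d\geq1$ and let $G\in\mZ[t]$ be not divisible by $3$. There are a fibration $f\colon X\to\mP^1$ over $\mQ$ and a dense open subset $B^0\subset\mA^1_\mQ$, over which $f$ is smooth, with the following properties for $b\in B^0(\mC)$.
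\begin{enumerate}
\item If $[\mQ(b):\mQ]\leq d$ and $b$ is not obstructed, then $X_b$ is rational.
\item If $b$ is obstructed, then $X_b$ is not retract rational.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma \ref{integral}, $Z$ is a geometrically integral variety over $\mQ$. By resolution of singularities it has a smooth projective model $X$ on which $t$ defines a morphism $f\colon X\to\mP^1$. The generic fiber of $f$ is smooth and geometrically integral, so $f$ is a fibration. Choose an isomorphism between dense open subsets of $X$ and of $Z$. Let $B^0\subset\mA^1_\mQ$ be a dense open subset, contained in the image of these subsets, over which $f$ is smooth. For $b\in B^0(\mC)$, the integral varieties $X_b$ and $Z_{b,\mC}$ have isomorphic nonempty open subsets, so they are birational.

Now (1) follows from Theorems \ref{quadrics}(1) and \ref{rational}, and (2) follows from Theorem \ref{irrational}.
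\end{proof}

\section{Examples and applications}\label{sez6}

Let $f$ be as in Theorem \ref{main} and let $\psi\in\mQ(t)$ be nonconstant. By the \emph{pullback of $f$ by $\psi$} we mean a fibration over $\mQ$ which agrees with the base change of $f$ over $\psi^{-1}(B^0)$. It exists by resolution of singularities. We use pullbacks to move the singular fibers away from the points of interest.

\subsection{Points of bounded degree}

\begin{thm}\label{bounded}
For every $d\geq1$ there is a fibration $f\colon X\to\mP^1$ over $\mQ$ such that:
\begin{enumerate}
\item $X_b$ is smooth and rational for every $b\in\mP^1(\overline{\mQ})$ of degree at most $d$;
\item $X_b$ is smooth and not retract rational for every transcendental $b\in\mC$.
\end{enumerate}
In particular $f$ is not birationally isotrivial.
\end{thm}
\begin{proof}
Apply Theorem \ref{main} with
$$
G=\prod_{j=1}^d\big(t^{3^j}-t\big).
$$
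Every irreducible polynomial of degree at most $d$ in $\mF_3[t]$ divides $G$. If $b$ has degree at most $d$, then $\mZ[b]/3\mZ[b]$ is the quotient of $\mF_3[t]$ by a nonzero polynomial of degree at most $d$, so $b$ is not obstructed. Transcendental numbers are obstructed and lie in $B^0$. So we only have to take care of the finite set $\Sigma:=(\mP^1\setminus B^0)(\overline{\mQ})$.

Choose $c\in B^0(\mQ)$, and let $\Sigma'\subset\overline{\mQ}$ be the image of $\Sigma$ under $1/(t-c)$. Choose $a\in\mZ$ such that no element of $\Sigma'-a$ is zero or a root of unity. For $e\geq1$ put
$$
\psi:=c+\frac{1}{t^e+a}.
$$
Then $\psi(\infty)=c$, and $\psi(b)\in\Sigma$ if and only if $b^e\in\Sigma'-a$. By Kronecker's theorem the logarithmic height of such a number $b$ is positive, and it is bounded by a constant divided by $e$. By Northcott's theorem, the positive heights of numbers of degree at most $d$ have a positive minimum. So for large $e$ the map $\psi$ sends all points of degree at most $d$ into $B^0$. It does not increase degrees and it preserves transcendence. Hence the pullback by $\psi$ satisfies (1) and (2).

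If the fibration were birationally isotrivial, all but finitely many of its fibers would be birational to one another. This contradicts (1) and (2).
\end{proof}

\begin{rmk}
For the polynomial $G$ used above, an algebraic integer is obstructed if its minimal polynomial has degree larger than $d$ and is irreducible modulo $3$. So these fibrations have infinitely many fibers over $\overline{\mQ}$ which are not retract rational, and they do not answer \cite[Question 4.2]{BBG}. They show that, among fibrations over $\mQ$ with irrational very general fiber, there is no uniform bound on the degree of the points needed to find an irrational fiber.
\end{rmk}

\subsection{Congruences}

\begin{thm}\label{congruence}
Let $S\subset\mZ$ be a union of residue classes modulo a power of $3$, for example $S=3\mZ$. There is a fibration $f\colon X\to\mP^1$ over $\mQ$, with smooth fiber over every integer, such that $X_b$ is rational for $b\in S$ and not retract rational for $b\in\mZ\setminus S$.
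\end{thm}
\begin{proof}
Apply Theorem \ref{main} with $d=1$ and $G=t$. An element of $\mZ_{(3)}$ is then obstructed if and only if it is a unit. Polynomials are dense in the continuous functions $\mZ_3\to\mQ_3$, see \cite{Ma}. So there is a nonconstant $\psi_0\in\mQ[t]$ such that $\psi_0(\mZ)\subset\mZ_{(3)}$ and, for $b\in\mZ$, the value $\psi_0(b)$ is divisible by $3$ exactly when $b\in S$. For $S=3\mZ$ one can take $\psi_0=t$.

Let $\ell\neq3$ be a prime which divides no denominator of a coefficient of $\psi_0$, and no denominator of a rational point of $\mA^1\setminus B^0$. Then $\psi:=\psi_0+3/\ell$ maps $\mZ$ into $B^0$, and its values are congruent to those of $\psi_0$ modulo $3$. The pullback by $\psi$ is the required fibration.
\end{proof}

\subsection{Rational fibers and algebraic cycles}
In \cite{HPT} the special fibers are rational because they carry an additional algebraic cycle. The rational fibers of Theorem \ref{bounded} cannot all be explained in this way, even by cycles on an auxiliary family.

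\begin{cor}\label{cycles}
Let $f$ be as in Theorem \ref{bounded}, let $B'\subset\mP^1_\mQ$ be a dense open subset and let $\pi\colon Y\to B'$ be any smooth projective morphism over $\mQ$. There are infinitely many $b\in B'(\mQ)$ such that $X_b$ is rational and every algebraic class in $H^*(Y_b,\mQ)$ has finite monodromy orbit.
\end{cor}
\begin{proof}
Fix a prime $\ell$. Let $\Pi$ be the image of the arithmetic fundamental group of $B'$ acting on a stalk of $\bigoplus_jR^{2j}\pi_*\mQ_\ell(j)$. It is a compact $\ell$-adic Lie group. By \cite[Section 10.6]{Se}, for all $b\in B'(\mQ)$ outside a thin set, hence for infinitely many $b$, the image of $\mathrm{Gal}(\overline{\mQ}/\mQ)$ acting on the stalk at $b$ is the whole of $\Pi$. An algebraic class on $Y_b$ is the class of a cycle defined over a number field. So it has finite orbit under the Galois group, hence under $\Pi$, and hence under the geometric monodromy. Finally, $X_b$ is rational for every $b\in\mP^1(\mQ)$.
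\end{proof}

\end{document}
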